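\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Short Proof of the Sparsification Theorem\\ for Decomposable Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decomposable submodular function is a sum of many non-negative submodular functions on a common ground set of size $n$. Rafiey and Yoshida stated that it can be approximated within $1\pm\epsilon$ by a weighted sum of $O(Bn^2/\epsilon^2)$ of its terms, where $B$ bounds the number of extreme points in the base polytope of each term. Their argument is valid only for monotone terms, and later general bounds recover the statement only when $B=\Omega(\log n)$. We give a short, elementary proof of the whole theorem, with $B$ improved to $\log^4(2B)$. The proof writes each term as a difference of two maxima of linear functions in $O(n^2)$ variables, and then selects terms greedily.
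\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns. Write $f(e\mid S)=f(S\cup\{e\})-f(S)$. A function $f\colon 2^E\to\R_+$ on a ground set of size $n$ is \emph{submodular} when
\[
f(e\mid S)\ge f(e\mid T)\qquad \forall S\subseteq T\subseteq E,\ e\in E\setminus T.
\]
Such functions often come in the \emph{decomposable} form $F=\sum_{i=1}^N f_i$, where each $f_i\colon 2^E\to\R_+$ is submodular and $N$ is far larger than $n$. Sparsification asks for a few of the terms which, after reweighting, nearly reproduce every value of $F$.

\begin{example}[Directed cuts]\label{ex:cut}
For distinct $u,v\in E$, let $z_{uv}(S)=\ind{u\in S,\ v\notin S}$. This function is submodular, and its base polytope has two extreme points. Split $E$ into halves $E_1,E_2$ and let $F=\sum_{u\in E_1,v\in E_2}z_{uv}$. On the set $\{u\}\cup(E_2\setminus\{v\})$, the only non-zero term is $z_{uv}$.
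\end{example}

Rafiey and Yoshida~\cite{RY} approach the problem by sampling $f_i$ according to its importance $\max_S f_i(S)/F(S)$. Their size bound rests on the claim that the importances add up to at most $Bn$, where $B$ is the largest number of extreme points in the base polytope of a term. Kudla and \v{Z}ivn\'y~\cite{KZ} showed that this claim holds for monotone terms but fails in general: in Example~\ref{ex:cut} we have $B=2$, while the sum is $n^2/4$. The theorem as stated therefore needs a different proof.

\subsection{Our contributions}

\paragraph{General setting.}
We prove the following. As in the definitions and the algorithm of~\cite{RY}, the terms are non-negative and $\epsilon\in(0,1)$.

\begin{theorem}\label{thm:main}
Let $F=\sum_{i=1}^N f_i$ be a decomposable submodular function and let $\epsilon\in(0,1)$. There is a vector $w\in\R_+^N$ with $O(n^2\log^4(2B)/\epsilon^2)$ non-zero entries such that $F'=\sum_{i=1}^N w_if_i$ satisfies
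\begin{equation}\label{eq:goal}
(1-\epsilon)F'(S)\le F(S)\le(1+\epsilon)F'(S)\qquad\forall S\subseteq E.
\end{equation}
If every $f_i$ is monotone, then a polynomial-time randomized algorithm finds a vector with $O(n^2/\epsilon^2)$ non-zero entries that satisfies~\eqref{eq:goal} with probability at least $1-2^{-n}$.
\end{theorem}

The two bounds stated in~\cite[Theorem~1.1]{RY} are $O(Bn^2/\epsilon^2)$ and $O(Bn^{2.5}\log n/\epsilon^2)$, and both follow. As far as we know, this is the first complete proof of the first bound.

\begin{remark}[Tightness]
No term in Example~\ref{ex:cut} can be dropped, so the factor $n^2$ is necessary already for $B=2$.
\end{remark}

\paragraph{The proof.}
The existence part has two steps. First, a greedy rule sparsifies any sum of maxima of non-negative linear functions in $d$ variables to $O(d/\epsilon^2)$ terms. Its analysis consists of one translation and one dilation inside an integral. Second, every $f_i$ is a difference of two such maxima, with $d=n^2+1$, neither of which is much larger than $f_i$. Beyond calculus, the only outside result used is Edmonds' description of the extreme points of a base polytope. In particular, the existence proof needs no concentration bounds, chaining or discrepancy theory.

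\subsection{Related work}

Kenneth and Krauthgamer~\cite{KK} obtained sparsifiers of size $O(n^3/\epsilon^2)$ for arbitrary terms. Bao, Cai, Chen, He and Zhang~\cite{Bao} improved this to $O(n^2\log n/\epsilon^2)$, by decomposing $2n$ auxiliary families of monotone functions and chaining across scales. Both constructions run in polynomial time. They imply the bound $O(Bn^2/\epsilon^2)$ when $B=\Omega(n)$ and $B=\Omega(\log n)$, respectively. Neither covers constant $B$, the case emphasized in the applications of~\cite{RY}.

We take two ideas from~\cite{KK}. One is to control a submodular function through its pairwise minimum directed cuts. The other is to sample monotone terms according to their values on singletons, which avoids the ratio-approximation algorithm used in~\cite{RY}. The algorithmic part of Theorem~\ref{thm:main} is thus due to~\cite{KK}, and we include its few lines for completeness.

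Batson, Spielman and Srivastava~\cite{BSS} constructed graph sparsifiers of linear size. Our rule of choosing a term by comparing an upper and a lower potential is modeled on theirs. Reis and Rothvoss~\cite{RR} obtained linear-size $\ell_1$ sparsifiers, and Basu et al.~\cite{Basu} extended this to sums of seminorms. The bound in Lemma~\ref{lem:greedy} is a special case of the latter result, and we claim no priority for it. The idea that convexity of a volume along each term can drive sparsification comes from~\cite{RR}. There it is combined with hypercontractivity, a volume estimate for symmetrized bodies and iterated partial coloring; our direct proof needs none of these. The translation in Lemma~\ref{lem:tangent} is in the spirit of Kalai and Vempala's analysis of following the perturbed leader~\cite{KV}. Barrier and variational approaches to sparsification also appear in the recent preprints~\cite{Liu,Fri}, whose proofs we have not compared with ours.

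\section{Preliminaries}

We write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$, and $y(S)=\sum_{e\in S}y(e)$ for $y\in\R^E$. Inequalities between functions are meant pointwise.

\paragraph{Submodular functions.}
Submodularity is equivalent to $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$. As $f\ge0$, induction gives
\begin{equation}\label{eq:subadd}
f\Big(\bigcup_j X_j\Big)\le\sum_j f(X_j)\qquad\text{and}\qquad f\Big(\bigcap_j X_j\Big)\le\sum_j f(X_j)
\end{equation}
for every non-empty family of sets $X_j$. We call $f$ \emph{monotone} if all its marginals $f(e\mid S)$ are non-negative. The \emph{base polytope} $\cB(f)$ consists of all $y\in\R^E$ with $y(E)=f(E)$ and $y(S)\le f(S)$ for every $S$. When $f(\emptyset)=0$, we have two standard facts~\cite{Edm,Fuj}.
\begin{itemize}
\item[(P1)] The extreme points of $\cB(f)$ are exactly the \emph{greedy vectors} of the orderings $e_1,\dots,e_n$ of $E$, given by $y(e_j)=f(e_j\mid\{e_1,\dots,e_{j-1}\})$. A greedy vector agrees with $f$ on every prefix of its ordering.
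\item[(P2)] $\cB(f)$ contains a non-negative vector. Indeed, start from $0$ and raise each coordinate in turn as far as the inequalities allow. Every element then lies in a tight set, and unions of tight sets are tight.
\end{itemize}

\begin{definition}[$\epsilon$-sparsifier]
A vector $w$ satisfying~\eqref{eq:goal} is an \emph{$\epsilon$-sparsifier} of $F$. Its \emph{size} is its number of non-zero entries.
\end{definition}

It suffices to prove $|F'-F|\le\epsilon F/2$, because then $F\le 2F'$ and so $|F'-F|\le\epsilon F'$.

\paragraph{XOS functions.}
Let $\Omega$ be a finite set in which each point $S$ has a \emph{feature vector} $z(S)\in\R_+^d$. A function $g\colon\Omega\to\R_+$ is \emph{XOS} if every $S\in\Omega$ has a \emph{witness} $q\in\R_+^d$ such that
\[
\ip{q,z(T)}\le g(T)\quad\forall T\in\Omega,\qquad\text{with equality at }T=S.
\]
Equivalently, $g$ is a maximum of non-negative linear functions of the features. Non-negative combinations of XOS functions are XOS. The name is the usual one when the features are the characteristic vectors of sets.

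\paragraph{Concentration bound.}
The following is used only for the algorithmic part.

\begin{theorem}[Chernoff bound, see e.g.~\cite{MR}]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,a]$, and let $\delta\in(0,1)$. Then $\Pr\big[|X-\mathbb{E}X|\ge\delta\,\mathbb{E}X\big]\le2\exp(-\delta^2\,\mathbb{E}X/(3a))$.
\end{theorem}

\section{Constructing a sparsifier}

We begin with a sum $G=\sum_{i=1}^N g_i$ of XOS functions on $\Omega$, not identically zero. Discard the points where $G$ vanishes, since every reweighting is exact there. At the remaining points, divide $z(S)$ and all $g_i(S)$ by $G(S)$. This preserves witnesses and relative errors, so we may assume $G\equiv1$. Finally, discard any feature that is identically zero.

For $h\colon\Omega\to\R$, define the potential
\[
\Phi(h)=\int_{\R_+^d}\exp\Big(\min_{S\in\Omega}\big\{h(S)-\ip{x,z(S)}\big\}\Big)\,dx .
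\]
It is positive. It is finite because $\|x\|:=\max_S\ip{x,z(S)}$ is at least a positive multiple of $\sum_jx_j$ on $\R_+^d$. Break ties in the minimum by a fixed order on $\Omega$, and let $\mu_h(S)$ be the part of the integral over those $x$ whose minimizer is $S$. Put
\[
\alpha_i(h)=\frac1{\Phi(h)}\sum_{S\in\Omega}\mu_h(S)\,g_i(S).
\]
Since $G\equiv1$, the vector $\alpha(h)$ is a probability distribution on $[N]$, and so is $\alpha(-h)$. Hence some $i$ in the support of $\alpha(h)$ has $\alpha_i(h)\ge\alpha_i(-h)$. Algorithm~\ref{alg:greedy} repeatedly adds such a term.

\begin{algorithm}[ht]
\caption{}\label{alg:greedy}
\begin{algorithmic}[1]
\Require XOS functions $g_1,\dots,g_N$ with sum $G\equiv 1$, and $\gamma\in(0,1)$
\State $k\gets\lceil20/\gamma\rceil$ and $w\gets0$ \Comment{$h$ always denotes $\sum_iw_ig_i$}
\For{$dk^2$ rounds}
  \State choose $i$ with $\alpha_i(h)>0$ and $\alpha_i(h)\ge\alpha_i(-h)$
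  \State $w_i\gets w_i+1/(k\,\alpha_i(h))$
\EndFor
\State \Return $w/\max h$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:tangent}
For every $h\colon\Omega\to\R$, $i\in[N]$ and $t\in\R$, we have $\Phi(h+tg_i)\ge(1+t\alpha_i(h))\,\Phi(h)$.
\end{lemma}

\begin{proof}
Let $q$ be a witness for $g_i$ at $S$, and let $s\ge0$. Replace $h$ by $h+sg_i$ and $x$ by $x+sq\in\R^d_+$. The quantity $h(T)-\ip{x,z(T)}$ is unchanged at $T=S$ and does not decrease at any other $T$. So if $S$ was the minimizer, it remains the minimizer, with the same value. Translation preserves volume, and therefore $\mu_{h+sg_i}(S)\ge\mu_h(S)$. As $h$ was arbitrary, $\mu_{h+sg_i}(S)$ is non-decreasing in $s\in\R$.

For fixed $x$, the exponent in $\Phi(h+sg_i)$ is piecewise linear in $s$. Away from its finitely many breakpoints, its slope is the value of $g_i$ at the minimizer. Integrating in $s$ and then in $x$, and exchanging the two integrals, gives
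\[
\Phi(h+tg_i)-\Phi(h)=\int_0^t\sum_S\mu_{h+sg_i}(S)\,g_i(S)\,ds\ \ge\ t\sum_S\mu_h(S)\,g_i(S).
\]
The inequality holds for both signs of $t$ because the integrand is non-decreasing in $s$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Algorithm~\ref{alg:greedy} returns $w\in\R_+^N$ with $O(d/\gamma^2)$ non-zero entries such that $(1-\gamma)G\le\sum_iw_ig_i\le G$.
\end{lemma}

\begin{proof}
Each round changes one entry, which gives the size bound. By Lemma~\ref{lem:tangent}, each round multiplies $\Phi(h)$ by at least $1+1/k$ and $\Phi(-h)$ by at least $1-1/k$. After the last round, therefore,
\begin{equation}\label{eq:lower}
\Phi(h)\ge(1+1/k)^{dk^2}\,\Phi(0),\qquad \Phi(h)\Phi(-h)\ge(1-1/k^2)^{dk^2}\,\Phi(0)^2 .
\end{equation}
Since $\Phi(h)\le e^{\max h}\Phi(0)$, the first inequality gives $\max h\ge dk/2$.

Let $\Delta=\max h-\min h$. The exponent in $\Phi(h)$ is at most $\min h$, and also at most $\max h-\|x\|$. Average these two bounds with weights $2/3$ and $1/3$. Dilation gives $\int_{\R^d_+} e^{-\|x\|/3}dx=3^d\Phi(0)$, so
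\[
\Phi(h)\le3^de^{\min h+\Delta/3}\,\Phi(0),\qquad\text{and likewise}\qquad
\Phi(-h)\le3^de^{-\max h+\Delta/3}\,\Phi(0).
\]
The product of the right-hand sides is $9^de^{-\Delta/3}\Phi(0)^2$. As $k\ge20$, the second inequality in~\eqref{eq:lower} gives
\[
\Delta\le3d\big(\ln9-k^2\ln(1-1/k^2)\big)\le10d .
\]
Thus $\Delta/\max h\le20/k\le\gamma$, which means $1-\gamma\le h/\max h\le1$.
\end{proof}

We now return to submodular functions. Give each set $T\subseteq E$ the $n^2+1$ features
\begin{equation}\label{eq:features}
z_{uv}(T)=\ind{u\in T,\ v\notin T}\ \ (u\ne v),\qquad \ind{u\in T}\ \ (u\in E),\qquad \ind{T=\emptyset},
\end{equation}
and let $K=2(\log_2B)^2$. The next claim is proved in Section~\ref{sec:missing}.

\begin{claim}\label{claim:diff}
Let $f\colon2^E\to\R_+$ be submodular, and suppose $\cB(f)$ has at most $B$ extreme points. Then there is a function $r$ with $0\le r\le Kf$ such that both $r$ and $f+r$ are XOS for the features~\eqref{eq:features}.
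\end{claim}

Take such an $r_i$ for each $f_i$. Let $\Omega$ consist of two copies of $2^E$, each with its own block of features~\eqref{eq:features}, which is zero on the other copy. Let $g_i$ equal $f_i+r_i$ on the first copy and $r_i$ on the second. Padding witnesses with zeros shows that $g_i$ is XOS, with $d=2(n^2+1)$.

Apply Lemma~\ref{lem:greedy} with $\gamma=\epsilon/(2+2K)$, and write $R=\sum_ir_i$ and $R'=\sum_iw_ir_i$. The two copies give
\[
0\le(F+R)-(F'+R')\le\gamma(F+R)\qquad\text{and}\qquad0\le R-R'\le\gamma R .
\]
Subtracting, we get $|F-F'|\le\gamma(F+R)\le\gamma(1+K)F=\epsilon F/2$. So $w$ is an $\epsilon$-sparsifier of size $O(d/\gamma^2)=O(n^2\log^4(2B)/\epsilon^2)$. This is the existence part of Theorem~\ref{thm:main}.

\paragraph{Polynomial time algorithm.}
Suppose that every $f_i$ is monotone. Here we follow~\cite{KK}. Let $\cA$ be the family of sets $A$ with $|A|\le1$ and $F(A)>0$. If $\cA$ is empty, then $F\equiv0$ by~\eqref{eq:subadd} and we return $w=0$. Otherwise
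\[
p_i=\frac1{|\cA|}\sum_{A\in\cA}\frac{f_i(A)}{F(A)}
\]
is a probability distribution on $[N]$, computable from $O(nN)$ function values. By~\eqref{eq:subadd} and the monotonicity of $F$,
\begin{equation}\label{eq:singleton}
f_i(S)\le\sum_{A\in\cA,\,A\subseteq S}f_i(A)\le\sum_{A\in\cA,\,A\subseteq S}\frac{f_i(A)}{F(A)}\,F(S)\le(n+1)\,p_i\,F(S).
\end{equation}

Start from $w=0$. Draw $\kappa=\lceil12(n+1)(2n+1)/\epsilon^2\rceil$ independent indices from $p$, and add $1/(\kappa p_i)$ to $w_i$ each time $i$ is drawn. By~\eqref{eq:singleton}, the terms with $p_i=0$ vanish identically, so $F'(S)$ has mean $F(S)$. Also by~\eqref{eq:singleton}, each draw contributes at most $(n+1)F(S)/\kappa$ to $F'(S)$. If $F(S)=0$ there is no error. Otherwise Theorem~\ref{thm:chernoff} gives
\[
\Pr\big[|F'(S)-F(S)|\ge\epsilon F(S)/2\big]\le2e^{-(2n+1)}\le4^{-n}.
\]
A union bound over the $2^n$ sets completes the proof of Theorem~\ref{thm:main}.

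\section*{Conclusion}

The sparsification theorem of Rafiey and Yoshida holds for all non-negative submodular terms, with only a polylogarithmic dependence on $B$. The parameter $B$ enters our proof at a single point, the bound~\eqref{eq:support} below. We do not know whether size $O(n^2/\epsilon^2)$ is always attainable.

\section{Missing proofs}\label{sec:missing}

\subsection{Proof of Claim~\ref{claim:diff}}

\begin{proof}
\emph{Reduction to functions that vanish on a chain.}
Let $f^0$ be $f$ with its value at $\emptyset$ lowered to $0$. It is submodular and has the same base polytope. By (P2), some convex combination $x=\sum_j\lambda_jy_j$ of the extreme points is non-negative. We have
\[
f(T)=f(\emptyset)\ind{T=\emptyset}+x(T)+\sum_j\lambda_j\big(f^0(T)-y_j(T)\big).
\]
For fixed $K$, the conclusion of the claim is preserved under non-negative combinations. It holds for the first two summands with $r=0$. Each $f^0-y_j$ is non-negative and submodular, and its base polytope is a translate of $\cB(f)$. By (P1), it vanishes on all prefixes of some ordering. So we may assume that $E=[n]$ and $f([j])=0$ for $0\le j\le n$.

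\medskip\noindent\emph{The function $r$.}
For $u\ne v$, let $X_{uv}$ minimize $f$ among the sets that contain $u$ but not $v$, and put $c_{uv}=f(X_{uv})$. Define
\[
r(T)=K\max_{u\ne v}c_{uv}\,z_{uv}(T),
\]
where an empty maximum is $0$. Then $r$ is XOS and $0\le r\le Kf$. It remains to find a witness for $f+r$ at a given set $S$. The zero vector works for $S\in\{\emptyset,E\}$, so assume $\emptyset\ne S\ne E$.

\medskip\noindent\emph{A tight extreme point with small support.}
For $A\subseteq E$, let $y^A$ be the greedy vector of the ordering that lists $A$ increasingly and then $E\setminus A$ increasingly. Since $f(j\mid[j-1])=0$, submodularity gives
\[
y^A(j)=f(j\mid A\cap[j-1])\ge0\quad(j\in A),\qquad
y^A(j)=f(j\mid A\cup[j-1])\le0\quad(j\notin A).
\]
Let $y=y^S$, so that $y(S)=f(S)$ and $y(E)=0$. Let $U\subseteq S$ and $V\subseteq E\setminus S$ be the sets on which $y$ is positive and negative, respectively.

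If $A\subseteq U$, then submodularity gives $y^A(j)\ge y(j)>0$ for $j\in A$, so $y^A$ is positive exactly on $A$. If $A\subseteq V$, then likewise $y^{E\setminus A}(j)\le y(j)<0$ for $j\in A$, so $y^{E\setminus A}$ is negative exactly on $A$. In each case, different sets $A$ give different extreme points. Hence
\begin{equation}\label{eq:support}
|U|\le\log_2B\qquad\text{and}\qquad|V|\le\log_2B .
\end{equation}

\medskip\noindent\emph{The witness.}
As $y(E)=0$, the sets $U$ and $V$ are both empty or both non-empty. For $u\in U$, the set $X=\bigcap_{v\in V}X_{uv}$ contains $u$ and avoids $V$, so $y(u)\le y(X)\le f(X)$. For $v\in V$, the set $X=\bigcup_{u\in U}X_{uv}$ contains $U$ and avoids $v$, so $-y(v)\le-y(E\setminus X)=y(X)\le f(X)$. By~\eqref{eq:subadd},
\begin{equation}\label{eq:rows}
y(u)\le\sum_{v\in V}c_{uv}\quad(u\in U),\qquad -y(v)\le\sum_{u\in U}c_{uv}\quad(v\in V).
\end{equation}
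Put $\ell=2\sum_{u\in U,\,v\in V}c_{uv}z_{uv}$. By~\eqref{eq:support} we have $2|U||V|\le K$, and so $\ell\le r$. For every $T\subseteq E$,
\begin{equation}\label{eq:lip}
f(S)-f(T)\le y(S)-y(T)=y(U\setminus T)-y(V\cap T)\le\ell(S)-\ell(T).
\end{equation}
The last step applies~\eqref{eq:rows}: each pair $(u,v)$ that occurs has $z_{uv}(S)=1$ and $z_{uv}(T)=0$, and it occurs at most twice.

Choose $a\in S$ and $b\notin S$ with $Kc_{ab}=r(S)$, and let
\[
L=\ell+\big(f(S)+r(S)-\ell(S)\big)\,z_{ab}.
\]
Since $\ell\le r$, this is a non-negative combination of features, and $L(S)=f(S)+r(S)$. If $z_{ab}(T)=0$, then $L(T)=\ell(T)\le r(T)$. If $z_{ab}(T)=1$, then $r(S)\le r(T)$, and~\eqref{eq:lip} gives $L(T)\le f(T)+r(S)\le f(T)+r(T)$. Thus $L\le f+r$, and the coefficients of $L$ form the required witness.
\end{proof}

\end{document}
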